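\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\barH}{\overline{H}}
\newcommand{\barA}{\overline{\A}}
\newcommand{\dense}{{\mathsf D}_\infty}
\DeclareMathOperator{\rank}{rank}

\title{Vanishing results for the Aomoto complex\\ via a chain homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the vanishing theorem of Bailet and
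Yoshinaga for the Aomoto complex over a commutative ring. The boundary map of
the Orlik--Solomon algebra serves as a chain homotopy. The resulting Laplacian
is triangular, and its diagonal is given by the weights of the dense edges at
infinity.

No real structure is used, so the theorem extends to arrangements over any
field.
\end{abstract}

\tableofcontents

\section{Introduction}

The cohomology of a rank one local system on the complement of a hyperplane
arrangement is a basic object in the study of hypergeometric integrals. Its
combinatorial counterpart is the cohomology of the Aomoto complex. For generic
parameters both are concentrated in the top degree, and one looks for explicit
conditions which guarantee this.

Let $\A=\{H_1,\dots,H_n\}$ be an essential affine arrangement in $\C^\ell$ with
complement $M(\A)$. For a real arrangement, $M(\A)$ denotes the complement of
the complexification. Cohen, Dimca and Orlik found that conditions along the
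hyperplane at infinity are enough. (The terminology is recalled in
\S\ref{subsec:os}.)

\begin{theorem}[\cite{CDO}]
\label{thm:cdo}
Let $\mathcal L$ be a rank one complex local system on $M(\A)$. Assume that, for
every dense edge $X$ at infinity, the product of the monodromies around the
hyperplanes through $X$ differs from $1$. Then $H^k(M(\A),\mathcal L)=0$ for
$k\neq\ell$.
\end{theorem}

For the Aomoto complex $(A_R^\bullet(\A),\omega\wedge)$, vanishing theorems go
back to Yuzvinsky \cite{Yuz}, whose conditions involve the edges in the affine
space. When $R=\C$, a version with conditions only at infinity can be derived
from Theorem \ref{thm:cdo}; see \cite[\S3.4]{De-res}. Other coefficients matter
too, since Aomoto cohomology over $\mathbb F_p$ bounds the cohomology of
$p$-torsion local systems \cite{PS}. With this motivation, Bailet and Yoshinaga
proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{BY}}]
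\label{thm:by}
Let $\A$ be an essential affine arrangement in $\R^\ell$, let $R$ be a
commutative ring with $1$, and let $\omega=\sum_i\lambda_ie_i\in A^1_R(\A)$. If
the weight $\lambda_X$ of every dense edge $X$ at infinity is a unit, then
\[
H^k(A_R^\bullet(\A),\omega\wedge)\simeq
\begin{cases}
0,& k\neq\ell,\\
R^{|\chi(M(\A))|},& k=\ell.
\end{cases}
\]
\end{theorem}

Their proof is the only one we know of for general $R$. It starts from a
description of the Aomoto complex by chambers \cite{Yo}, which comes from the
minimality of $M(\A)$. The matrix entries of the differential involve degrees of
Gauss maps, and the necessary degrees are found by constructing vector fields on
polytopes.

In this paper we prove Theorem \ref{thm:by} directly from the Orlik--Solomon
relations. The only facts we quote are that the Orlik--Solomon algebra is free
over $\Z$ and, in order to name the rank, that it is the cohomology ring of
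$M(\A)$. The argument gives somewhat more. Let $\delta$ be the boundary map of
$A^\bullet_\Z(\A)$ and let $B$ be its kernel in degree $\ell$.

\begin{theorem}[Corollary \ref{cor:main}]
\label{thm:intro}
Theorem \ref{thm:by} holds for essential affine arrangements over any field,
with the Euler characteristic of $A^\bullet_\Z(\A)$ in place of $\chi(M(\A))$.
Under its hypothesis, the natural map
$R\otimes B\to H^\ell(A_R^\bullet(\A),\omega\wedge)$ is an isomorphism.
\end{theorem}

The proof consists in triangularizing the null-homotopic operator
$\Delta=\delta\omega+\omega\delta$, and it has several precedents. For a central
arrangement $\Delta$ is the scalar $\sum\lambda_i$, which is the classical proof
of acyclicity \cite{Yuz}. For an affine arrangement with normal crossings,
$\Delta$ is a weighted Laplacian of a matroid complex. Kook, Reiner and Stanton
\cite{KRS} expressed the unweighted spectrum in terms of flats, and weighted
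versions appear in \cite{De-lap,KL}. Triangularizing a weighted sum of
idempotents along a lattice is the method of Brown \cite{Br} for random walks on
semigroups. The ordering by the dimension of edges at infinity already occurs in
\cite{BY}. Finally, the space $\Q\otimes B$ was studied by Pfister \cite{Pf}, who
identified it with the space of canonical forms, and Eur and Lam \cite{EL} showed
that the canonical forms of bounded chambers give a basis of the Aomoto
cohomology for generic weights. What we add is a filtration of the affine
Orlik--Solomon algebra, defined over $\Z$, which triangularizes $\Delta$ and to
which non-dense edges contribute nothing.

The plan of the paper is the following. In \S\ref{sec:notation} we fix notation
and define the objects used in the proof. In \S\ref{sec:results} we state the
results and reduce them to three properties of certain operators $Q_j$. These
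properties are verified in \S\ref{sec:proofs}.

\section{Notation and preliminaries}
\label{sec:notation}

\subsection{The Orlik--Solomon algebra and edges at infinity}
\label{subsec:os}

Let $\Bbbk$ be a field and $\ell\geq1$. Let $\A=\{H_1,\dots,H_n\}$ be an affine
arrangement in $\Bbbk^\ell$ which is \emph{essential}, that is, some of its
hyperplanes meet in a single point. Choose affine functions $\alpha_i$ with
$H_i=\{\alpha_i=0\}$, and put $\alpha_\infty=1$. Viewed as linear forms on
$\Bbbk^{\ell+1}$, these functions define the projective closure
$\barA=\{\barH_1,\dots,\barH_n,\barH_\infty\}$ in $\PP^\ell$. The indices $i,j$
always lie in $\{1,\dots,n\}$.

For $S\subset\{1,\dots,n\}$ put
\[
H_S=\bigcap_{i\in S}H_i,\qquad
X(S)=\barH_\infty\cap\bigcap_{i\in S}\barH_i .
\]
Thus $X(S)\subset\barH_j$ if and only if $\alpha_j$ is a linear combination of
$\alpha_\infty$ and the $\alpha_i$, $i\in S$. We call $S$ \emph{independent} if
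$\alpha_\infty$ and the $\alpha_i$, $i\in S$, are linearly independent.
Equivalently, $H_S$ is nonempty of codimension $|S|$. In this case
$\dim X(S)=\ell-1-|S|$, where $\dim\emptyset=-1$.

Let $L_\infty$ be the set of all the subspaces $X(S)$. It contains
$\barH_\infty$ and $\emptyset$. Its nonempty members are the \emph{edges at
infinity}. Such an edge $X$ is \emph{dense} if
$\barA_X=\{\barH\in\barA\mid\barH\supset X\}$ has no partition into two nonempty
parts whose defining forms span subspaces meeting only in $0$. We write $\dense$
for the set of dense edges at infinity.

Let $\Lambda$ be the exterior algebra over $\Z$ on $e_1,\dots,e_n$, with monomial
basis $\{e_S\}$. Let $\partial$ be the graded derivation of $\Lambda$ with
$\partial e_i=1$, so that $\partial^2=0$. The \emph{Orlik--Solomon algebra} is
$A=A_\Z^\bullet(\A)=\Lambda/I$, where the ideal $I$ is generated by
\begin{itemize}
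\item the $e_S$ with $H_S=\emptyset$, and
\item the $\partial e_S$ with $S$ dependent and $H_S\neq\emptyset$.
\end{itemize}
Since $e_S=e_i\,\partial e_S$ for $i\in S$, we have $e_S=0$ in $A$ for every
dependent $S$. Hence $A$ is spanned by the $e_S$ with $S$ independent, and
$A^k=0$ for $k>\ell$. Each $A^k$ is a free abelian group, and
$A\simeq H^\bullet(M(\A),\Z)$ if $\Bbbk=\R$ or $\C$
(\cite{OS}, \cite[Chapters 3 and 5]{OT}). We put $\chi=\sum_k(-1)^k\rank A^k$,
which equals $\chi(M(\A))$ in these two cases.

Let $R$ be a commutative ring with $1$. Put $A_R=A_R^\bullet(\A)=R\otimes A$ and
$\omega=\sum_i\lambda_ie_i$, where $\lambda_i\in R$. The \emph{Aomoto complex} is
$A_R$ with the differential $\omega\wedge$. Give $\barH_i$ the weight $\lambda_i$
and $\barH_\infty$ the weight $\lambda_\infty=-\sum_i\lambda_i$. For
$X\in L_\infty$, let $\lambda_X$ be the total weight of the hyperplanes of
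$\barA$ containing $X$. Then
\begin{equation}
\label{eq:weight}
\lambda_X=-\sum_{\barH_j\not\supset X}\lambda_j .
\end{equation}

\subsection{The boundary map}
\label{subsec:boundary}

The derivation $\partial$ need not preserve $I$. When we regard $\partial e_S$ as
an element of $A$, we always compute it in $\Lambda$ first and then reduce modulo
$I$. Nevertheless $A$ has a boundary map, which in general is not a derivation.
This is known (see \cite[\S2]{Pf}), and we include a proof.

\begin{proposition}
\label{prop:delta}
There is a linear map $\delta:A\to A$ of degree $-1$ with
$\delta e_S=\partial e_S$ for every independent $S$. It satisfies $\delta^2=0$.
\end{proposition}

\begin{proof}
Define $\delta:\Lambda\to A$ by $\delta e_S=\partial e_S$ if $H_S\neq\emptyset$,
and $\delta e_S=0$ otherwise. We check that $\delta I=0$. By the Leibniz rule,
$I$ is spanned by the $e_S$ with $H_S=\emptyset$ and by the products
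$e_T\,\partial e_C$, where $C$ is a minimal dependent set with
$H_C\neq\emptyset$. For such $C$ we have $H_{C\smallsetminus\{i\}}=H_C$ for all
$i\in C$, so every monomial $e_S$ of $e_T\,\partial e_C$ has $H_S=H_{T\cup C}$.
Therefore $\delta(e_T\,\partial e_C)$ is either $0$ or the class of
$\partial(e_T\,\partial e_C)=\partial e_T\,\partial e_C\in I$. Finally
$\delta^2=0$, because subsets of independent sets are independent.
\end{proof}

\begin{definition}
\label{def:main}
For $1\leq j\leq n$, define $Q_j:A\to A$ by
\[
Q_ja=a-\delta(e_ja)-e_j\,\delta a .
\]
For $X\in L_\infty$, let $J_X\subset A$ be the span of the $e_S$ with $S$
independent and $X(S)\subset X$, and put
\[
K_X=\{a\in J_X\mid\delta a\in J_X\}.
\]
\end{definition}

The subgroups $J_X$ and $K_X$ are graded, and they vanish in degrees less than
$\ell-1-\dim X$. At the two extremes we have
\[
K_{\barH_\infty}=A,\qquad
K_\emptyset=B:=\ker(\delta:A^\ell\to A^{\ell-1}).
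\]
The group $A^\ell/B$ embeds in $A^{\ell-1}$, so it is free and $B$ is a direct
summand of $A^\ell$. Hence $B_R=R\otimes B$ is a free $R$-submodule of
$A_R^\ell$. We extend $\delta$ and $Q_j$ to $A_R$ by linearity. Both
$\omega\wedge$ and $\delta$ kill $B_R$, so both act on $A_R/B_R$.

\section{Main results and strategy}
\label{sec:results}

\subsection{Main theorems}

The following statement requires no assumption on the weights.

\begin{theorem}
\label{thm:main}
For every $k$, the module $H^k(A_R/B_R,\omega\wedge)$ is annihilated by
\[
\prod_{X\in\dense,\ \dim X\geq\ell-1-k}\lambda_X .
\]
\end{theorem}

Theorems \ref{thm:by} and \ref{thm:intro} are contained in the next corollary.

\begin{corollary}
\label{cor:main}
If $\lambda_X\in R^\times$ for all $X\in\dense$, then $H^k(A_R,\omega\wedge)=0$
for $k\neq\ell$, and $H^\ell(A_R,\omega\wedge)\simeq B_R\simeq R^{|\chi|}$.
\end{corollary}

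\begin{proof}
By Theorem \ref{thm:main} the complex $A_R/B_R$ is acyclic, so the inclusion of
$B_R$ in $A_R$ is a quasi-isomorphism. It remains to find the rank of $B$. Apply
what we have just proved to $R=\Q$ and $\lambda_1=\dots=\lambda_n=1$. This is
allowed: since $\A$ is essential, the sum (\ref{eq:weight}) is nonempty for
$X\neq\emptyset$. Comparing Euler characteristics gives $\rank B=(-1)^\ell\chi$.
\end{proof}

We also recover the partial vanishing result of \cite[\S3.1]{BY}.

\begin{corollary}
\label{cor:partial}
Let $0\leq p<\ell$. If $\lambda_X$ is a unit for every $X\in\dense$ of dimension
at least $p$, then $H^k(A_R,\omega\wedge)=0$ for $k<\ell-p$.
\end{corollary}

\begin{proof}
Since $B_R$ lies in degree $\ell$, the module $H^k(A_R,\omega\wedge)$ embeds in
$H^k(A_R/B_R,\omega\wedge)$. The latter is zero by Theorem \ref{thm:main},
because $\ell-1-k\geq p$.
\end{proof}

\begin{remark}
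For $\Bbbk=\R$, Bailet and Yoshinaga also phrase their theorem in terms of
chambers \cite[Theorem 3.1]{BY}. The two forms are equivalent, because their
chamber complex is isomorphic to the Aomoto complex \cite{Yo} and there are
$|\chi|$ bounded chambers \cite{Za}. As a by-product, their method reproves
Theorem \ref{thm:cdo} for real arrangements. Our argument concerns only the
Aomoto complex.
\end{remark}

\subsection{Strategy for the proof of Theorem \ref{thm:main}}
\label{subsec:strategy}

In \S\ref{sec:proofs} we verify the following for every $X\in L_\infty$.
\begin{itemize}
\item[(i)] If $X\subset\barH_j$, then $Q_j$ is the identity on $K_X$.
\item[(ii)] $Q_jK_X\subset K_{X\cap\barH_j}$ for all $j$.
\item[(iii)] If $X$ is nonempty and not dense, then
$K_X\subset\sum_{\barH_j\not\supset X}K_{X\cap\barH_j}$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main} from \textup{(i)--(iii)}]
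Define $\Delta:A_R\to A_R$ by
\[
\Delta a=\delta(\omega a)+\omega\,\delta a=\sum_j\lambda_j(a-Q_ja).
\]
By (i) and (\ref{eq:weight}),
\begin{equation}
\label{eq:triangular}
(\Delta+\lambda_X)a=-\sum_{\barH_j\not\supset X}\lambda_jQ_ja
\qquad\text{for }a\in K_X .
\end{equation}
List $L_\infty=\{X_1,\dots,X_m\}$ in order of weakly decreasing dimension. Let
$F_t\subset A_R$ be the $R$-span of the images of $K_{X_t},\dots,K_{X_m}$. Then
\[
A_R=F_1\supset F_2\supset\dots\supset F_m=B_R .
\]
Let $t<m$. By (\ref{eq:triangular}) and (ii), we have
$(\Delta+\lambda_{X_t})F_t\subset F_{t+1}$. If $X_t$ is not dense, then
$F_t=F_{t+1}$ by (iii). If $\dim X_t<\ell-1-k$, then $F_t$ and $F_{t+1}$ agree in
degree $k$, since $K_{X_t}$ vanishes there. Consequently the operator
\[
\prod_{X\in\dense,\ \dim X\geq\ell-1-k}(\Delta+\lambda_X)
\]
is zero on the degree $k$ part of $A_R/B_R$. But $\Delta$ is a null-homotopic
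endomorphism of the complex $A_R/B_R$. So this operator acts on
$H^k(A_R/B_R,\omega\wedge)$ as the product of the $\lambda_X$.
\end{proof}

\begin{example}
Let $H_1,\dots,H_4$ be the lines $x=0$, $x=1$, $y=0$, $x=y$. The dense edges at
infinity are $\barH_\infty$ and the point $X=\barH_1\cap\barH_2$. The group $B$
is generated by $b=\partial(e_2e_3e_4)$, and $K_Y=B$ for the two non-dense points
$Y$ at infinity. Put $u=e_1-e_2$. Then $K_X$ has the basis $u,\ ue_3,\ b$, and
\[
\Delta u=(\lambda_3+\lambda_4)u,\qquad
\Delta(ue_3)=(\lambda_3+\lambda_4)ue_3+\lambda_4b,\qquad
\Delta b=0,
\]
where $\lambda_3+\lambda_4=-\lambda_X$. Modulo $K_X$, the operator $\Delta$ is
the scalar $-\lambda_\infty$.
\end{example}

\section{Proofs}
\label{sec:proofs}

The weights play no role in this section, and we work over $\Z$.

\subsection{Triangularity}

Let $S$ be independent. If $X(S)\not\subset\barH_j$, then $j\notin S$ and
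$S\cup\{j\}$ is independent, so $\delta(e_je_S)=e_S-e_j\,\partial e_S$. If
$X(S)\subset\barH_j$, then $j\in S$ or $S\cup\{j\}$ is dependent, so $e_je_S=0$
in $A$. Hence
\begin{equation}
\label{eq:Q}
Q_je_S=
\begin{cases}
0,& X(S)\not\subset\barH_j,\\
e_S-e_j\,\partial e_S=\partial(e_je_S),& X(S)\subset\barH_j.
\end{cases}
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
If $X\subset\barH_j$, we have just seen that $e_jJ_X=0$. For $a\in K_X$ this
gives $e_ja=0$ and $e_j\,\delta a=0$, so $Q_ja=a$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
In the second case of (\ref{eq:Q}), every nonzero term is $\pm e_T$ for an
independent set $T\subset S\cup\{j\}$ with $|T|=|S|$. For such $T$ we have
$X(T)\supset X(S\cup\{j\})=X(S)$, and comparing dimensions gives
$X(T)=X(S)\subset\barH_j$. Thus $Q_jJ_X\subset J_{X\cap\barH_j}$. Moreover $Q_j$
commutes with $\delta$, since $\delta^2=0$. So for $a\in K_X$, both $Q_ja$ and
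$\delta Q_ja=Q_j\delta a$ lie in $J_{X\cap\barH_j}$.
\end{proof}

\subsection{Non-dense edges}

\begin{proof}[Proof of \textup{(iii)}]
Write $\barA_X=\mathcal B\sqcup\mathcal B'$, where both parts are nonempty and
the spans of their defining forms meet only in $0$. We may assume
$\barH_\infty\in\mathcal B$. Fix $\barH_i\in\mathcal B'$. We claim that
\begin{equation}
\label{eq:exchange}
Q_iA\subset\sum_{\barH_j\not\supset X}Q_jA .
\end{equation}

Let $S$ be independent with $Q_ie_S\neq0$. By (\ref{eq:Q}) we have
$X(S)\subset\barH_i$ and $\partial(e_ie_S)\notin I$. The latter forces
$i\notin S$ and $H_S\cap H_i=\emptyset$. Therefore
\[
\alpha_i=c\,\alpha_\infty+\sum_{j\in S}c_j\alpha_j
\qquad\text{with }c\neq0 .
\]
Suppose that $\barH_j\supset X$ whenever $c_j\neq0$. Then the terms of this
relation which belong to $\mathcal B$ add up to zero. They include
$c\,\alpha_\infty$ and do not include $\alpha_i$, contrary to the independence of
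$S$. So there is $j\in S$ with $c_j\neq0$ and $\barH_j\not\supset X$. The set
$T=(S\cup\{i\})\smallsetminus\{j\}$ is then independent, and
$X(T)=X(S)\subset\barH_j$. By (\ref{eq:Q}),
\[
Q_ie_S=\partial(e_ie_S)=\pm\partial(e_je_T)=\pm Q_je_T ,
\]
which proves (\ref{eq:exchange}).

Now let $P$ be the product, in any order, of the operators $Q_h$ with
$1\leq h\leq n$ and $\barH_h\supset X$. By (i), both $P$ and $Q_i$ are the
identity on $K_X$. Starting from $A=K_{\barH_\infty}$ and applying (ii)
repeatedly, we get $PQ_jA\subset K_{X\cap\barH_j}$. Hence, by
(\ref{eq:exchange}),
\[
K_X=PQ_iK_X\subset\sum_{\barH_j\not\supset X}PQ_jA
\subset\sum_{\barH_j\not\supset X}K_{X\cap\barH_j}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY}
P. Bailet, M. Yoshinaga,
Vanishing results for the Aomoto complex of real hyperplane arrangements via
minimality.
\emph{J. Singul.} \textbf{14} (2016), 74--90. Numbering as in arXiv:1512.05318.

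\bibitem{Br}
K. S. Brown,
Semigroups, rings, and Markov chains.
\emph{J. Theoret. Probab.} \textbf{13} (2000), 871--938.

\bibitem{CDO}
D. C. Cohen, A. Dimca, P. Orlik,
Nonresonance conditions for arrangements.
\emph{Ann. Inst. Fourier} \textbf{53} (2003), 1883--1896.

\bibitem{De-lap}
G. Denham,
The combinatorial Laplacian of the Tutte complex.
\emph{J. Algebra} \textbf{242} (2001), 160--175.

\bibitem{De-res}
G. Denham,
Higher resonance varieties of matroids. arXiv:1503.05177.

\bibitem{EL}
C. Eur, T. Lam,
Canonical forms of oriented matroids. arXiv:2502.20782.

\bibitem{KL}
W. Kook, K.-J. Lee,
Weighted tree-numbers of matroid complexes.
\emph{DMTCS Proc. FPSAC'15} (2015), 709--720.

\bibitem{KRS}
W. Kook, V. Reiner, D. Stanton,
Combinatorial Laplacians of matroid complexes.
\emph{J. Amer. Math. Soc.} \textbf{13} (2000), 129--148.

\bibitem{OS}
P. Orlik, L. Solomon,
Combinatorics and topology of complements of hyperplanes.
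\emph{Invent. Math.} \textbf{56} (1980), 167--189.

\bibitem{OT}
P. Orlik, H. Terao,
\emph{Arrangements of Hyperplanes}.
Grundlehren Math. Wiss. 300, Springer, 1992.

\bibitem{PS}
S. Papadima, A. I. Suciu,
The spectral sequence of an equivariant chain complex and homology with local
coefficients.
\emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 2685--2721.

\bibitem{Pf}
A. Pfister,
Affine hyperplane arrangements at finite distance. arXiv:2602.00847.

\bibitem{Yo}
M. Yoshinaga,
The chamber basis of the Orlik--Solomon algebra and Aomoto complex.
\emph{Ark. Mat.} \textbf{47} (2009), 393--407.

\bibitem{Yuz}
S. Yuzvinsky,
Cohomology of the Brieskorn--Orlik--Solomon algebras.
\emph{Comm. Algebra} \textbf{23} (1995), 5339--5354.

\bibitem{Za}
T. Zaslavsky,
Facing up to arrangements: face-count formulas for partitions of space by
hyperplanes.
\emph{Mem. Amer. Math. Soc.} \textbf{1} (1975), no.~154.

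\end{thebibliography}

\end{document}
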